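\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\AdS}{\mathrm{AdS}^3}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CP}{\mathsf{C}}
\newcommand{\Stem}{\mathsf{S}}
\newcommand{\FD}{\mathsf{F}}
\newcommand{\Wall}{\mathsf{D}}

\title[Reflections and crooked fundamental domains]{Reflections and crooked fundamental domains in anti-de Sitter $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

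\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud, and Kassel proved that a free group can act properly discontinuously on anti-de Sitter $3$-space without having a fundamental domain bounded by disjoint crooked planes.
We give a proof of a few lines, which uses no disjointness criterion and no estimate.
It shows more: for the even subgroup of the reflection group of an ideal polygon, every crooked plane contains infinitely many points of one orbit.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this note is an obstruction to building polyhedral fundamental domains in the anti-de Sitter space $\AdS$.
A Lorentzian metric provides no distance function, and hence no Dirichlet construction.
One works instead with a chosen family of surfaces, and asks which groups have a fundamental domain with faces in that family.

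In Minkowski $3$-space, the surfaces of choice are the \emph{crooked planes} of Drumm \cite{dru92}.
Drumm and Goldman \cite{dg95} conjectured that disjoint crooked planes suffice for all the proper affine actions of free groups, the first of which had been found by Margulis \cite{mar83}.
Danciger, Gu\'eritaud, and Kassel \cite{dgk1} proved this when the linear part is convex cocompact, and announced the general case.

The same authors defined crooked planes in $\AdS$ and obtained fundamental domains for many free groups with them \cite{dgk1}.
They then found that the conjecture does not carry over to negative curvature.

\begin{theorem}[{\cite[Th.\,1.1]{dgk2}}]\label{thm:main}
Some finitely generated free groups act properly discontinuously on $\AdS$, by isometries, with no fundamental domain bounded by pairwise disjoint AdS crooked planes.
\end{theorem}

The proof in \cite{dgk2} has three stages.
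The first is a disjointness criterion for two crooked planes, in terms of distances between horoballs of~$\HH^2$ \cite[Th.\,3.1--3.2]{dgk2}.
The second converts a crooked fundamental domain into a system of geodesics of~$\HH^2$ carrying an equivariant contracting map \cite[Th.\,4.2]{dgk2}.
The third exhibits groups for which no such system exists \cite[\S\,5]{dgk2}.
Burelle, Charette, Francoeur, and Goldman \cite{bcfg} later recovered the criterion of the first stage from a more general one in the Einstein universe.

Our aim is to do without all three stages, by proving the following stronger statement directly.

\begin{theorem}\label{thm:orbit}
For every $r\geq 2$, there is a free group of rank~$r$ acting properly discontinuously and isometrically on $\AdS$ such that the stem of every AdS crooked plane contains infinitely many points of a single orbit.
\end{theorem}

\noindent
In particular, no crooked plane at all embeds in the quotient, and no locally finite fundamental domain contains one.

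The group is the orientation-preserving half of the reflection group of an ideal polygon, acting on $\AdS=\PSL_2(\RR)$ by right multiplication.
The stem associated with a line $\ell$ of~$\HH^2$ contains the product $\sigma_\ell\sigma_m$ of the reflections in $\ell$ and~$m$ whenever $m$ meets~$\ell$, possibly at infinity.
Infinitely many mirrors $m$ of the reflection group do so, and all the resulting products lie in one orbit.

These groups have cusps, so they are among the examples of \cite[Prop.\,5.1]{dgk2}.
What is new, to our knowledge, is the argument and the conclusion of Theorem~\ref{thm:orbit}.
The description of timelike planes of $\AdS$ by reflections is standard (see for instance \cite{ds}).
Reflection groups have also been used with crooked planes in Minkowski space, in a different way, by Charette \cite{cha03} and Goldman--Laun \cite{gl15}.

The note is organized as follows.
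\begin{itemize}
  \item Section~\ref{sec:reminders} contains the definitions.
  \item Section~\ref{sec:proof} proves Theorems \ref{thm:orbit} and~\ref{thm:main}. Its only outside ingredient is the tessellation of $\HH^2$ by the reflected copies of an ideal polygon.
  \item Appendix~\ref{app:open} is a complement, not needed for either theorem. It is shown in \cite[\S\,5.3]{dgk2} that there is also an open set of convex cocompact examples, and we give a direct proof of this, with an explicit bound.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reminders}\label{sec:reminders}

We use the conventions of \cite{dgk2}.

\subsection{Anti-de Sitter $3$-space}\label{subsec:AdS}

Write $G=\PGL_2(\RR)$ for the isometry group of~$\HH^2$ and $G_0=\PSL_2(\RR)$ for its orientation-preserving subgroup.
The space $\AdS$ is $G_0$, with the Lorentzian metric given by a multiple of the Killing form.
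The group $G_0\times G_0$ acts on it isometrically by
$$(g_1,g_2)\cdot h=g_2\,h\,g_1^{-1}.$$
In particular, a discrete subgroup $\Gamma$ of~$G_0$ acts by $\gamma\cdot h=h\gamma^{-1}$.
This action is free.
It is also properly discontinuous: if a compact set $K$ meets $K\gamma^{-1}$, then $\gamma$ lies in the finite set $\Gamma\cap K^{-1}K$.

\subsection{AdS crooked planes}\label{subsec:crooked}

Let $\ell$ be a geodesic line of~$\HH^2$, and $\overline{\ell}$ the union of $\ell$ and its two endpoints.
The \emph{stem} $\Stem(\ell)\subset G_0$ consists of
\begin{itemize}
  \item the identity~$e$,
  \item the rotations about points of~$\ell$,
  \item the parabolic elements fixing an endpoint of~$\ell$.
\end{itemize}
The \emph{left crooked plane} $\CP(\ell)$ is obtained by adding to $\Stem(\ell)$ one \emph{wing} for each endpoint $\xi$ of~$\ell$, namely the set of hyperbolic elements for which $\xi$ is attracting.
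The \emph{right crooked plane} $\CP^*(\ell)=\CP(\ell)^{-1}$ has the same stem, with ``repelling'' in place of ``attracting''.

An \emph{AdS crooked plane} is an image of one of these under $G_0\times G_0$.
Since $g_2\CP(\ell)g_1^{-1}=g_2g_1^{-1}\CP(g_1\cdot\ell)$, and likewise for~$\CP^*$, it can be written as $g\CP(\ell)$ or $g\CP^*(\ell)$ for some $g\in G_0$ and some line~$\ell$.
In both cases its stem is $g\Stem(\ell)$.

\subsection{Fundamental domains}\label{subsec:fd}

A \emph{fundamental domain} is a set $\FD\subset\AdS$, equal to the closure of its interior, whose translates (the \emph{tiles}) have disjoint interiors and form a locally finite cover of $\AdS$.
We call it \emph{crooked} if it is bounded by pairwise disjoint AdS crooked planes, its \emph{faces}.
As in \cite[\S\,4]{dgk2}, it is understood that the translates of the faces (the \emph{walls}) again form a locally finite family of pairwise disjoint crooked planes.
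Theorem~\ref{thm:main} does not depend on these conventions: see Remark~\ref{rem:conventions}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stems, mirrors, and orbits}\label{sec:proof}

We denote by $\sigma_m\in G$ the reflection in a geodesic line $m$ of~$\HH^2$.

\subsection{The group}

Let $P\subset\HH^2$ be an ideal polygon with $r+1$ sides, and let $W\subset G$ be generated by the reflections in these sides.
By Poincar\'e's theorem (see \cite[\S\,7.1]{rat}), the group $W$ is discrete, it is the free product of the $r+1$ groups of order two given by its generators, and the polygons $w\cdot P$, for $w\in W$, tessellate~$\HH^2$.
Hence
$$\Gamma:=W\cap G_0$$
is a discrete free group of rank~$r$.
It acts properly discontinuously on $\AdS$ by right multiplication (Section~\ref{subsec:AdS}).

We call the sides of the polygons $w\cdot P$ \emph{mirrors}.
They are complete geodesic lines, and $\sigma_m\in W$ for every mirror~$m$.
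For $r=2$, one may take the mirrors to be the edges of the Farey tessellation; then $\Gamma$ is the congruence subgroup of level two of $\PSL_2(\mathbb{Z})$.

\begin{observation}\label{obs:mirrors}
For any geodesic line $\ell$ of~$\HH^2$, infinitely many mirrors $m$ satisfy $\overline{m}\cap\overline{\ell}\neq\emptyset$.
\end{observation}

\begin{proof}
If $\ell$ crosses only finitely many mirrors, then a ray of~$\ell$ stays in one closed polygon, and so ends at one of its vertices~$\xi$.
The product of the reflections in the two sides ending at~$\xi$ is a parabolic element $u\in\Gamma$ fixing~$\xi$.
The images of one of these sides under the powers of~$u$ are infinitely many mirrors ending at~$\xi$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:orbit} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Consider a stem $g\Stem(\ell)$.
If $m$ is a mirror with $\overline{m}\cap\overline{\ell}\neq\emptyset$, then $\sigma_\ell\sigma_m$ is the identity, a rotation about a point of~$\ell$, or a parabolic element fixing an endpoint of~$\ell$, according as $m$ equals~$\ell$, crosses it, or is asymptotic to it.
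Therefore
$$x_m:=g\,\sigma_\ell\,\sigma_m\ \in\ g\Stem(\ell).$$
Distinct mirrors give distinct points, so by Observation~\ref{obs:mirrors} there are infinitely many such points~$x_m$.
They all lie in one orbit, because $x_{m'}=x_m\,(\sigma_m\sigma_{m'})$ and $\sigma_m\sigma_{m'}\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A crooked fundamental domain for~$\Gamma$ would contain a crooked plane, hence infinitely many points of one orbit.
Each of these points would then lie in infinitely many tiles, which is impossible.
\end{proof}

\begin{remark}\label{rem:conventions}
The contradiction persists if one assumes neither local finiteness nor any matching of faces.
Suppose only that, near each point of some crooked plane $g\CP(\ell)$ or $g\CP^*(\ell)$, a set $\FD$ contains one side of that crooked plane.
Then two translates of~$\FD$ have overlapping interiors.

Indeed, if $\ell$ crosses three mirrors, then the three points $x_m$ lie in the interior of the stem, where the crooked plane is totally geodesic.
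So three translates of~$\FD$ contain open half-balls centered at the same point, and two of these half-balls meet.
Otherwise, $\ell$ ends at the fixed point $\xi$ of a parabolic element $u\in\Gamma$, by the proof of Observation~\ref{obs:mirrors}.
Right multiplication by~$u$ preserves the wing associated with~$\xi$.
Near a point of that wing, two of the three translates $\FD$, $\FD u$, $\FD u^2$ then contain the same side of it.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Convex cocompact examples}\label{app:open}

The following is an explicit form of \cite[Prop.\,5.3]{dgk2}, where the idea of pairing a short translation with a large rotation was introduced.

\begin{proposition}\label{prop:trace}
Let $\Lambda$ be a subgroup of $G_0\times G_0$ acting properly discontinuously on $\AdS$ with a crooked fundamental domain.
If $(A,B)\in\Lambda$ with $A$ hyperbolic and $B$ elliptic, then
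$$(\tr A)^2+(\tr B)^2>8 .$$
\end{proposition}

Equivalently, the translation length $\lambda$ of~$A$ and the angle $\theta\in(0,\pi]$ of~$B$ satisfy $\sinh(\lambda/2)>\sin(\theta/2)$.

We shall use the elementary fact that a crooked plane has two complementary components \cite[\S\,8]{dgk1}.
For $\CP^*(\ell)$ they are described as follows.
Every $h\neq e$ has exactly one nonattracting fixed point in $\HH^2\cup\partial_\infty\HH^2$, and the component containing~$h$ is determined by the side of $\overline{\ell}$ on which this point lies.

\subsection{Comparing matrix entries}

From now on $\ell$ is the imaginary axis of the upper half-plane.
Its endpoints are the lines spanned by the standard basis vectors $e_1,e_2$ of~$\RR^2$.
We represent elements of~$G_0$ by matrices of determinant one.
The next lemma is a matrix version of the necessity half of the criterion of \cite{dgk2}; compare \cite{bcfg}.

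\begin{lemma}\label{lem:entries}
If $\CP^*(\ell)$ and $B\CP^*(\ell)A^{-1}$ are disjoint, then each entry of~$B$ is strictly smaller in absolute value than the corresponding entry of~$A$.
For $\CP(\ell)$, the same holds with the inequalities reversed.
\end{lemma}

\begin{proof}
The second statement follows from the first by taking inverses.
Note that $\CP^*(\ell)$ contains every $h$ such that $he_i=te_i$ with $0<|t|\leq 1$, for $i=1$ or~$2$.
Up to sign, a pair of corresponding entries has the form $\alpha=\det(e_i,Ae_k)$ and $\beta=\det(e_i,Be_k)$.
Suppose $|\alpha|\leq|\beta|$.
We shall find $h\in\CP^*(\ell)$ with
$$hAe_k=tBe_k\quad\text{and}\quad 0<|t|\leq 1.$$
Then $B^{-1}hA\in\CP^*(\ell)$, so $h$ lies on both crooked planes.

If $\alpha\neq 0$, define $h$ by $he_i=e_i$ and $hAe_k=(\alpha/\beta)Be_k$; its determinant is one.

If $\alpha=0$, then $Ae_k$ is a multiple of~$e_i$.
It is then enough to check that every nonzero vector $(x,y)$ of norm at most one is $he_i$ for some $h\in\CP^*(\ell)$.
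By symmetry we may assume $i=1$, and we take
$$h=\begin{pmatrix}x&0\\0&1/x\end{pmatrix}\ \text{ if }y=0,
\qquad
h=\begin{pmatrix}x&(x^2-1)/y\\y&x\end{pmatrix}\ \text{ if }y\neq 0 .$$
The second matrix is a rotation about a point of~$\ell$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trace}}

Let $\gamma=(A,B)$.
Form the graph with one vertex for each component of the complement of the walls, and one edge for each wall.
It is connected, and it is a tree because each wall separates $\AdS$.
Each component lies in the interior of one tile, so neither $\gamma$ nor $\gamma^2$ fixes a vertex.
An automorphism of a tree that fixes no vertex and inverts no edge translates along a line \cite[Ch.\,I, \S\,6.4]{ser}.
Choose a wall $\Wall$ on this line, and a point $p$ in a component on this line.
Then $\Wall$ is disjoint from $\gamma^n\cdot\Wall$ for all $n\neq 0$, and it separates $\gamma^n\cdot p$ from $\gamma^{-n}\cdot p$ for all large~$n$.

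After conjugating~$\Lambda$, we may assume that $\Wall$ is $\CP(\ell)$ or $\CP^*(\ell)$.
The first case is excluded by Lemma~\ref{lem:entries}, since the powers of~$B$ are bounded and those of~$A$ are not.
So $\Wall=\CP^*(\ell)$.
Writing
$$A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad B=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix},$$
we obtain $|bc|>|b'c'|$ from the same lemma.

We claim that $bc>0$.
Let $\xi_+$ and~$\xi_-$ be the attracting and repelling fixed points of~$A$, and let $h_n=\gamma^n\cdot p=B^npA^{-n}$.
In the disk model with center~$o$, the points $h_n^{-1}\cdot o=A^n\cdot(p^{-1}B^{-n}\cdot o)$ tend to $\xi_\pm$ as $n\to\pm\infty$.
Hence the isometric disks $\{|h_n'|\geq 1\}$ shrink to~$\xi_\pm$, and they contain the nonattracting fixed points of the~$h_n$.
As $\Wall$ separates $h_n$ from~$h_{-n}$, the points $\xi_+$ and~$\xi_-$ cannot lie strictly on the same side of~$\overline{\ell}$.
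In the upper half-plane model their product is $-b/c$, which proves the claim.

Finally, the identity $(\tr A)^2-4=(a-d)^2+4bc$ and its counterpart for~$B$ give
$$(\tr A)^2-4\ \geq\ 4bc\ >\ -4b'c'\ \geq\ 4-(\tr B)^2 .$$
This proves Proposition~\ref{prop:trace}.

\subsection{An open family}

\begin{proposition}
Let $F_r$ be a free group of rank $r\geq 1$.
There is a nonempty open set of pairs $(j,\rho)\in\Hom(F_r,G_0)^2$, with $j$ injective and convex cocompact, for which the action $w\cdot h=\rho(w)\,h\,j(w)^{-1}$ on $\AdS$ is properly discontinuous and has no crooked fundamental domain.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be free generators.
Choose a Schottky representation~$j_0$, whose generators pair the boundaries of $2r$ half-planes with disjoint closures, such that $(\tr j_0(\gamma_1))^2<8$.
This can be arranged by taking the first two half-planes close together, and $j_0(\gamma_1)$ a translation along their common perpendicular.
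Fix a point $o\in\HH^2$ outside the half-planes.
Let $\rho_0$ send the generators to rotations about~$o$, with $\rho_0(\gamma_1)$ a half-turn.

For $j$ close to~$j_0$, the Schottky configuration persists, and the $2r$ half-planes stay at mutual distances at least some fixed $\delta>0$.
So $j$ is injective and convex cocompact.
Setting $\mu(g)=d(o,g\cdot o)$, we have $\mu(j(w))\geq\delta(|w|-1)$ for every reduced word~$w$, because the segment from $o$ to $j(w)\cdot o$ crosses $|w|$ translates of the boundary lines.
For $\rho$ close to~$\rho_0$, the triangle inequality gives $\mu(\rho(w))\leq\delta|w|/2$.
Therefore
$$\mu\big(\rho(w)\,h\,j(w)^{-1}\big)\ \geq\ \frac{\delta}{2}\,|w|-\delta-\mu(h)$$
for all $h\in G_0$, and the action is properly discontinuous.
Near $(j_0,\rho_0)$, the element $j(\gamma_1)$ is hyperbolic, $\rho(\gamma_1)$ is elliptic, and the squares of their traces add up to less than~$8$.
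By Proposition~\ref{prop:trace}, there is no crooked fundamental domain.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
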